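# Two-step processes with harmonic potential: exact statistics of repeated returns at arbitrary damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** An inertial Brownian particle moves freely for a time $\tau$ and is then pulled back by a harmonic trap. We study the number $N_t$ of its passages through the centre of the trap. For $z<1$, the generating function $\langle z^{N_t}\rangle$ is the survival probability in the presence of an imperfect target. We determine its exponential rate exactly for every friction and every $0<z<2$, from the rightmost pole of the unique solution of a scalar difference equation of discrete Toda type. This gives the whole large-deviation function of the number of returns, which was previously known at one special value of the friction.

## INTRODUCTION

A Brownian particle with inertia has a differentiable trajectory and passes through a given point finitely many times in a finite interval. The statistics of these passages is a problem that goes back to Rice [1] and, for the harmonically bound particle, to Wang and Uhlenbeck [2]. It is difficult because the position alone is not Markovian and successive intervals are correlated.

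We take up this problem for the two-step process of Roy, Bhadra, Das, Banerjee and Ray [3]. The particle starts with a Gaussian position of width $\sigma$ and a Maxwellian velocity, and moves freely with friction $\gamma$ for a time $\tau$. A trap of frequency $\omega$ is then switched on at the origin. We measure $t$ from the switch and choose the unit of length so that $2\gamma k_BT/m=1$. The second phase obeys

$$\dot x=v,\qquad \dot v=-\gamma v-\omega^2x+\xi,\qquad \langle\xi(t)\xi(t')\rangle=\delta(t-t').$$

Let $N_t$ be the number of zeros of $x$ in $(0,t]$, and put

$$S_z(t)=\langle z^{N_t}\rangle .$$

If each passage leads to capture with probability $1-z$, then $S_z$ is the survival probability [4] and $-dS_z/dt$ is the distribution of the capture time. In particular, $S_0$ is the probability of no return. Reference [3] treats weak and heavy damping separately. The quantity it calls survival probability is the weight of the position distribution in an interval, which does not record visits to the origin, so we shall not use its formulas.

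Return phases driven by a trap have since been analysed for overdamped particles [5], and first passage of the underdamped oscillator has been treated by approximations adapted to different quality factors [6]. The mean of $N_t$ is known [1,7], and so is its stationary variance [8,9]. The exponential rate of $S_z$ has been expanded to third order in $1-z$ [4] and, for discrete sampling, in powers of the correlator [10]. An exact rate is available at $\gamma^2=16\omega^2/3$, where the oscillator is a time change of the randomly accelerated particle [11,12]. It is due to Burkhardt [13] and to De Smedt, Godrèche and Luck [14]; see [15] for a review. We know of no exact result for this rate at any other friction.

A note on notation: we write

$$\alpha=\gamma/2,\qquad \beta^2=\alpha^2-\omega^2,\qquad \Delta_aF(s)=\frac{F(s+a)-F(s-a)}{2a},\qquad \Delta_0=\frac{d}{ds}.$$

Thus $\beta$ is imaginary below critical damping, and always $|\mathrm{Re}\,\beta|<\alpha$.

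**Theorem.** *Let $\gamma,\omega,\sigma>0$ and $\tau\ge0$.*

*(i) For $0<z<2$ we have $S_z(t)\sim Ce^{\Lambda(z)t}$ as $t\to\infty$, with $0<C<\infty$. The rate $\Lambda$ is real analytic in $z$ and does not depend on $\tau$ or $\sigma$.*

*(ii) For $z\ne1$ define $\nu\in(0,\tfrac32)$ by $z=2\cos(\pi\nu/3)$. The equation*

$$\Delta_\alpha\!\left(\frac{s}{\Delta_\alpha\kappa}\right)=\Delta_\beta\!\left(\frac{s}{\Delta_\beta\kappa}\right)\tag{$*$}$$

*has exactly one solution that is analytic in some right half-plane and has there a uniform asymptotic expansion $\kappa\sim s^\nu(1+a_1s^{-1}+a_2s^{-2}+\cdots)$. This solution is meromorphic in the whole plane. Its rightmost pole $s_*$ is real and simple, and*

$$\Lambda(z)=\alpha+s_* .$$

*(iii) For every $\rho>0$, in the large-deviation sense,*

$$\mathrm{Prob}(N_t/t\approx\rho)=e^{-tI(\rho)+o(t)},\qquad I(\rho)=\max_{0<z<2}\,[\rho\ln z-\Lambda(z)].$$

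*Moreover $I(\rho)/\rho\to\ln2$ as $\rho\to\infty$, whatever the friction.*

Section I recalls two limiting processes. Section II reduces the Kramers process to an integral equation, Section III derives $(*)$, and Section IV extracts the long-time behaviour. The technical estimates are proved in the Appendix.

## I. THE LIMITING CASES: SMOLUCHOWSKI AND KRAMERS–LIOUVILLE PROCESSES

At the switch, $(x,v)$ is a centred Gaussian vector with

$$\langle v^2\rangle=\frac1{2\gamma},\qquad \langle xv\rangle=\frac{1-e^{-\gamma\tau}}{2\gamma^2},\qquad \langle x^2\rangle=\sigma^2+\frac{\gamma\tau-1+e^{-\gamma\tau}}{\gamma^3}.\tag{1.1}$$

The proof of the theorem uses only the fact that this Gaussian is nondegenerate.

If inertia is dropped, a path that touches the origin crosses it infinitely often. Hence $S_z=S_0$ for $z<1$. The reflection principle gives the standard result

$$S_0(t)=\frac2\pi\arctan\sqrt{\frac{2\gamma\omega^2(\sigma^2+\tau/\gamma^2)}{e^{2\omega^2t/\gamma}-1}} .\tag{1.2}$$

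If instead the bath is removed during the second phase, the returns are exactly $\pi/\omega$ apart, and $S_z$ has the rate $(\omega/\pi)\ln z$. The counting problem is trivial in both limits. It becomes nontrivial when inertia and noise act together.

## II. ARBITRARY DAMPING: A PURE KRAMERS PROCESS

*Propagation between Returns:* Put $h_a(t)=\sinh(at)/a$, $P=h_\alpha+h_\beta$ and $Q=h_\alpha-h_\beta$. For $t>0$ the functions $P,Q,P',Q'$ are positive. The transition density from $(0,v)$ to $(0,w)$ is $e^{\alpha t+\alpha(v^2-w^2)}Z_t(v,w)$, where

$$Z_t(v,w)=\frac{\omega}{\pi\sqrt{PQ}}\exp\left[-\frac{P'}{2P}(v-w)^2-\frac{Q'}{2Q}(v+w)^2\right].\tag{2.1}$$

To check this, note that the covariance determinant is $e^{-2\alpha t}PQ/4\omega^2$, and that the path of least action is a combination of $h_\alpha(u)h_\beta(t-u)$ and $h_\beta(u)h_\alpha(t-u)$.

Let $\mathcal H=L^2((0,\infty),v\,dv)$, with scalar product $(\cdot,\cdot)$. For $\mathrm{Re}\,s>-\alpha$ define the operators

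$$(G^\pm_sf)(v)=\int_0^\infty G_s^\pm(v,w)f(w)\,w\,dw,\qquad G^\pm_s(v,w)=\int_0^\infty e^{-st}\,[Z_t(v,-w)\pm Z_t(v,w)]\,dt.\tag{2.2}$$

For real $s$ the operator $G_s^+$ is self-adjoint. It is also nonnegative, because its integrand has the form $e^{-A(v^2+w^2)}\cosh(Bvw)$ up to a positive factor.

We split off the part $G^\delta_s$ of $G_s^+$ that comes from $t<\delta$. Appendix A establishes three facts:

- $\|G^\delta_s\|\le1+o(1)$ as $\delta\to0$, uniformly on any right half-plane.
- $G^+_s-G_s^\delta$ has a Schwartz kernel, meromorphic in $s\in\mathbb C$, with poles of finite rank.
- $\|G_s^\pm\|\le1+o(1)$ as $\mathrm{Re}\,s\to\infty$.

Put $\epsilon=z-1$, so that $|\epsilon|<1$. By the meromorphic Fredholm theorem [16],

$$Y_s=(1-\epsilon G_s^+)^{-1}\tag{2.3}$$

is meromorphic in $\mathbb C$, with poles of finite rank.

*The Return Operator:* Let $t_1<t_2<\cdots$ be the return times. For a particle started at $(0,v)$, let $v_1$ be its speed at time $t_1$, and define

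$$(R_sf)(v)=e^{-\alpha v^2}\left\langle e^{-(s+\alpha)t_1}e^{\alpha v_1^2}f(v_1)\right\rangle .$$

The dynamics is symmetric under $(x,v)\to(-x,-v)$. Rice's formula and the strong Markov property therefore give $G_s^+=\sum_{n\ge1}R_s^n$. For real $s>-\alpha$ it follows that $R_s=G_s^+(1+G_s^+)^{-1}$. So $R_s$ has a symmetric kernel, and $\|R_s\|\le\frac12+o(1)$ as $s\to\infty$. For large $s$ we then have

$$W_s:=\sum_{n\ge1}z^{n-1}R_s^n=G_s^+Y_s,\qquad Y_s=1+\epsilon W_s .\tag{2.4}$$

Let $\mathcal P_t(x,v)$ be the phase-space density in the second phase. The Laplace–Stieltjes transform of $S_z$ is $\epsilon L(p)$, where $L(p)=\sum_nz^{n-1}\langle e^{-pt_n}\rangle$. Expanding $z^{n-1}=(1+\epsilon)^{n-1}$ gives Rice's series, whose sum is

$$L(p)=\left(b_p,\;Y_{p-\alpha}\,e^{-\alpha v^2}\right),\qquad b_p(w)=e^{\alpha w^2}\int_0^\infty e^{-pt}\,[\mathcal P_t(0,w)+\mathcal P_t(0,-w)]\,dt.\tag{2.5}$$

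The parameters $\tau$ and $\sigma$ enter only through $b_p$. Convergence of the pairing is checked in Section IV.

## III. SLOW PASSAGES: A DIFFERENCE EQUATION

Throughout this section $z\neq1$ and $\mathrm{Re}\,s$ is large.

*Two Singular Solutions:* At short times $Z_t$ reduces to the random-acceleration kernel

$$Z^0_t(v,w)=\frac{\sqrt3}{\pi t^2}\,e^{-2(v^2+vw+w^2)/t}.$$

With this kernel and $s=0$, the operators (2.2) have kernels $\frac{\sqrt3}{2\pi}[(v^2-vw+w^2)^{-1}\pm(v^2+vw+w^2)^{-1}]$. For $-2<a<0$ they multiply $v^a$ by

$$m_\pm(a)=\frac1{2\cos[\pi(a+1)/3]\mp1}.\tag{3.1}$$

Put $\tilde\nu=3-\nu$. Then

$$\epsilon\,m_+(a)=1\iff a+1\in\pm\nu+6\mathbb Z,\qquad -\epsilon\,m_-(a)=1\iff a+1\in\pm\tilde\nu+6\mathbb Z .\tag{3.2}$$

Neither $\nu$ nor $\tilde\nu$ is an integer. From now on, integrals that diverge at zero speed are taken as Hadamard finite parts.

Appendix B constructs rapidly decreasing solutions of

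$$f_s=\epsilon\,G_s^+f_s,\qquad g_s=-\epsilon\,G^-_sg_s\tag{3.3}$$

with termwise differentiable expansions at $v=0$:

$$f_s=v^{-1-\nu}(1+c_1v^2+c_2v^4)+k(s)\,v^{\nu-1}+\cdots,\qquad g_s=v^{-1-\tilde\nu}(1+\cdots)+\tilde k(s)\,v^{\tilde\nu-1}+\cdots .\tag{3.4}$$

The terms omitted from $f_s$ have exponents $\nu+1,\nu+3,\dots$, or integer exponents at least $2$, or exponents at least $5-\nu$. With $\theta=(\nu-1)(2-\nu)$, Appendix C gives

$$c_1=-\frac{2s}{\nu-1},\qquad c_2=-\frac{2s^2}{\theta}+(\text{a term independent of }s).\tag{3.5}$$

The coefficients $k$ and $\tilde k$ are not fixed by the local analysis. We now find the equations that determine them.

*Ladder Relations:* Write the full propagator from $(x,v)$ to $(y,w)$ as $e^{\alpha t+U(x,v)-U(y,w)}Z_t(x,v;y,w)$, with $U=\alpha v^2+\omega^2xv+\alpha\omega^2x^2$. Then $Z_t$ is the kernel of $e^{tH}$, where

$$H=v\partial_x+\tfrac12\partial_v^2-\mu v^2-\tfrac12\omega^4x^2,\qquad \mu=\alpha^2+\beta^2 .$$

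Let $\lambda$ be one of the numbers $\pm\alpha\pm\beta$, which are the roots of $\lambda^4-2\mu\lambda^2+\omega^4=0$. The operator

$$B=\partial_x+\lambda\partial_v-\lambda^2v-\omega^4x/\lambda$$

satisfies $[H,B]=-\lambda B$. Hence $B$ acting on the initial point of $Z_t$ equals $e^{\lambda t}$ times the transpose of $B$ acting on the final point.

Set $x=y=0$, and eliminate $\partial_x$ and $\partial_y$ with the backward and forward equations. The result is

$$\frac1v\,D^{(v)}_{\lambda,\partial_t}Z_t(v,w)=\frac{e^{\lambda t}}{w}\,D^{(w)}_{-\lambda,\partial_t}Z_t(v,w),\qquad D_{\lambda,s}=s-\tfrac12\partial_v^2+\lambda v\partial_v+(\mu-\lambda^2)v^2.\tag{3.6}$$

Now take the Laplace transform. The transpose of $D_{\lambda,s}$ is $D_{-\lambda,s-\lambda}$, and the factor $1/w$ is odd under $w\to-w$. Integration by parts gives, with $A_{\lambda,s}=v^{-1}D_{\lambda,s}$,

$$A_{\lambda,s}\,G_s^+f=-G^-_{s-\lambda}\,A_{\lambda,s}f .\tag{3.7}$$

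For $f=f_s$ the boundary terms have zero finite part, because $f_s$ has no integer exponent below $2$. Therefore $A_{\lambda,s+\lambda}f_{s+\lambda}$ solves the same equation as $g_s$.

The most singular term of this function is a multiple of $v^{-4-\nu}$ that does not depend on $\lambda$. The coefficient of $v^{\nu-4}=v^{-1-\tilde\nu}$ is $\frac\theta2k(s+\lambda)$. We claim that, for any two roots $\lambda,\lambda'$,

$$A_{\lambda,s+\lambda}f_{s+\lambda}-A_{\lambda',s+\lambda'}f_{s+\lambda'}=\tfrac\theta2\,[k(s+\lambda)-k(s+\lambda')]\,g_s .\tag{3.8}$$

Indeed, the difference of the two sides solves the second equation in (3.3). If its lowest exponent $a$ is at most $-1$, Appendix B shows that $-\epsilon m_-(a)=1$. By (3.2), the only candidates in $[-4-\nu,-1]$ are $-4-\nu$ and $\nu-4$, and both terms have been cancelled. So the difference lies in $\mathcal H$. It vanishes because $\|\epsilon G_s^-\|<1$.

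*The Closed Equation:* Assume first that $\beta\ne0$. Apply (3.8) at $s-\alpha$ with $(\lambda,\lambda')=(\alpha+\beta,\alpha-\beta)$, and at $s+\alpha$ with $(\lambda,\lambda')=(\beta-\alpha,-\alpha-\beta)$. When the two relations are subtracted, the second derivatives cancel. Dividing by $4\alpha\beta$ leaves

$$\partial_v\Delta_\beta f_s-v\,(f_{s+\beta}+f_{s-\beta})=-\tfrac\theta2\,\Delta_\beta k\;\Delta_\alpha g_s .\tag{3.9}$$

Compare the coefficients of $v^{2-\nu}=v^{\tilde\nu-1}$. By (3.5), the left side gives

$$(3-\nu)\Delta_\beta c_2-2c_1=-4s/\theta .$$

The right side gives $-\frac\theta2\Delta_\beta k\,\Delta_\alpha\tilde k$. The same argument applies with $\alpha$ and $\beta$ exchanged, since this exchange only permutes the roots. Therefore

$$\Delta_\beta k\;\Delta_\alpha\tilde k=\Delta_\alpha k\;\Delta_\beta\tilde k=\frac{8s}{\theta^2}.\tag{3.10}$$

For large $s$ the construction is continuous in $\beta^2$, so (3.10) also holds at critical damping.

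Since $\Delta_\alpha\Delta_\beta\tilde k=\Delta_\beta\Delta_\alpha\tilde k$, the function $k$ solves $(*)$. Appendix C shows that

$$\kappa(s)=\frac{\Gamma(\nu)}{2^\nu\,\Gamma(-\nu)}\,k(s)$$

has the expansion required in the theorem. Appendix D shows that no other solution does.

The system (3.10) has the form of the lattice potential KdV equation [17]. For $\beta\neq0$, equation $(*)$ is the five-point relation

$$\frac{s+\alpha}{\kappa(s+2\alpha)-\kappa(s)}+\frac{s-\alpha}{\kappa(s-2\alpha)-\kappa(s)}=\frac{s+\beta}{\kappa(s+2\beta)-\kappa(s)}+\frac{s-\beta}{\kappa(s-2\beta)-\kappa(s)},\tag{3.11}$$

which is of discrete Toda type [18]. It expresses $\kappa(s-2\alpha)$ rationally through values further to the right. It thus carries $\kappa$ to its first pole from the region of large $s$, where

$$\kappa(s)=s^\nu\left[1-\frac{(\alpha^2+\beta^2)\,\nu(\nu^2-1)}{30\,s^2}+\cdots\right].\tag{3.12}$$

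The parameter $z$ enters only through the exponent $\nu$.

*A Check:* For $\gamma^2=16\omega^2/3$, choose the unit of time so that $\alpha=1$ and $\beta=\frac12$. Put

$$\kappa_\nu(s)=\frac{\Gamma\big(s+\frac{1+\nu}2\big)}{\Gamma\big(s+\frac{1-\nu}2\big)}.$$

Direct calculation gives $\Delta_1\kappa_\nu\,\Delta_{1/2}\kappa_{3-\nu}=\nu(3-\nu)s$, and the same with the two steps exchanged. So $\kappa_\nu$ solves $(*)$. Its first pole gives

$$\Lambda=\frac{1-\nu}2=-\frac14+\frac3{2\pi}\arcsin\frac z2,$$

which is the result of [13,14].

## IV. LONG TIMES: SURVIVAL AND LARGE DEVIATIONS

*The Leading Pole:* For nonnegative $\varphi,\varphi'\in\mathcal H$, the function $(\varphi,W_s\varphi')$ is the Laplace transform of a positive measure. By Landau's theorem [19], such a transform is singular at its abscissa of convergence. The series (2.4) cannot converge for all real $s$, since $\|R_s\|$ is unbounded as $s\to-\infty$. It therefore converges up to the largest real pole $s_*(z)$ of $W_s$, and no pole has larger real part.

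Monotone convergence gives $z\|R_{s_*}\|=1$. The series with any $z'<z$ thus stays bounded at $s_*(z)$, and so $s_*(z')<s_*(z)$. Consequently $R_s$ is analytic near $s_*(z)$. Also $s_*(1)=-\alpha$.

The poles of $(1-zR_s)^{-1}=1+zW_s$ have finite rank. Hence $1/z$ is an isolated eigenvalue of $R_{s_*}$. This operator is irreducible, because $\sum_nR^n_s=G_s^+$ has a strictly positive kernel. By the Perron–Frobenius theorem [20], the eigenvalue is simple and has a positive eigenfunction $\psi$.

The derivative of the eigenvalue with respect to $s$ is strictly negative. So $s_*(z)$ is analytic in $z$, and the pole of $W_s$ is simple, with residue $r\,\psi\otimes\psi$ for some $r>0$. There is no other pole on the line $\mathrm{Re}\,s=s_*$. Indeed, the return time has a density, so at any other point of that line $|R_s(v,w)|<R_{s_*}(v,w)$ wherever the right side is positive.

We shall also need the bound

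$$\psi(v)\ge c\,v\quad\text{for small }v,\tag{4.1}$$

with $c>0$. Start the particle at $(0,v)$. Comparison with a Brownian motion with constant drift shows that, with probability at least a constant times $v$, the velocity reaches $1$ before $0$ within unit time. The particle cannot return during this period. It then has a probability bounded below of returning within a further unit time, at a speed where $\psi$ is bounded below. Inserting this in $\psi=zR_{s_*}\psi$ proves (4.1).

*The Same Pole Appears in $\kappa$:* Let $z\ne1$. Fix any right half-plane, and take $\delta$ so small that $X=(1-\epsilon G_s^\delta)^{-1}$ is analytic there. Put $E=\epsilon(G_s^+-G_s^\delta)$. The resolvent identity gives

$$Y=X+XVX,\qquad V=E+EYE .$$

Thus $V$ has a meromorphic Schwartz kernel, with exactly the poles of $Y$.

Let $f^\delta$ be the singular solution (3.4) for the operator $G^\delta_s$; it is analytic in $s$. Let $\ell(h)$ denote the coefficient of $v^{\nu-1}$ in a function $h$. Then

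$$f_s=f^\delta+XVf^\delta,\qquad k(s)=\ell(f^\delta)+\ell(XVf^\delta).\tag{4.2}$$

So $k$ is meromorphic in $\mathbb C$, and it can have poles only where $Y$ does.

At $s_*$ the residue of $V$ is $\epsilon r\,u\otimes u$, where $u=X^{-1}\psi$ is an even Schwartz function. The residue of $k$ is therefore $\epsilon r\,\ell(\psi)\,(u,f^\delta)$. We show that neither of the last two factors vanishes.

Appendix B applies to $\psi=\epsilon G^\delta\psi+u$. If $\ell(\psi)$ were zero, every exponent of $\psi$ would exceed $1$, which contradicts (4.1).

For the other factor, the symmetry of $G^\delta$ gives, for large $\mathrm{Re}\,\eta$,

$$(v^\eta f^\delta,u)=\big((1-\epsilon G^\delta)(v^\eta f^\delta),\,\psi\big).$$

Continue both sides to $\eta=0$. The first argument on the right vanishes identically at $\eta=0$, and its leading term is $[1-\epsilon m_+(\eta-1-\nu)]\,v^{\eta-1-\nu}$. The product of this term with $\ell(\psi)v^{\nu-1}$ and the weight $v$ integrates to a pole $1/\eta$. All other terms are integrable at $\eta=0$ and contribute nothing. Hence

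$$(f^\delta,u)=-\epsilon\,m_+'(-1-\nu)\,\ell(\psi)\ne0 .\tag{4.3}$$

So $s_*$ is the rightmost pole of $\kappa$, and it is simple.

*Survival Probability, $z<1$:* Let $T^z_t\varphi=\langle z^{N_t}\varphi(x_t,v_t)\rangle$, acting on $L^2$ of the equilibrium measure. Its kernel is strictly positive and is dominated by the Gaussian propagator, which is Hilbert–Schmidt. By Jentzsch's theorem [20], it has a simple dominant eigenvalue with positive left and right eigenfunctions.

After a finite time, any Gaussian initial law has a square-integrable density relative to equilibrium. The same is then true of the smaller density weighted by $z^{N_t}$. Hence $S_z(t)\sim Ce^{\Lambda t}$, with $C>0$ and with $\Lambda$ independent of the initial law.

To identify $\Lambda$, start from equilibrium. Then $b_p$ is a constant times $e^{-\alpha w^2}/p$, which lies in $\mathcal H$. By (2.5), $L(p)$ has a pole at $p=\alpha+s_*<0$. The only possible singularity further right is $p=0$, and it is removable because $L(p)\le1/(1-z)$ for $p>0$. By Landau's theorem, $\Lambda=\alpha+s_*$.

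*Generating Function, $1<z<2$:* Here $\alpha+s_*>0$, so only $\mathrm{Re}\,p>0$ matters. The covariance of $\mathcal P_t$ stays in a compact set of nondegenerate matrices. Hence $|b_p(w)|\le C_p\,e^{(\alpha-c)w^2}$ for some $c>0$.

Choose $b\in(0,\alpha)$ with $b>\alpha-c$, and work in the dense subspace $\mathcal H_b=e^{-bv^2}\mathcal H$. It contains $e^{-\alpha v^2}$, and $b_p$ defines a bounded functional on it. Passing to $\mathcal H_b$ multiplies the kernel (2.1) by $e^{b(v^2-w^2)}$. The identity

$$P'Q'=\alpha^2PQ+\omega^2h_\beta^2$$

shows that the Gaussian remains uniformly decaying, and at short times the extra factor is negligible. So $Y_s$ is meromorphic on $\mathcal H_b$ for $\mathrm{Re}\,s>-\alpha$. It is the restriction of $Y_s$ on $\mathcal H$ and has the same poles.

Thus $L(p)$ has a simple pole with positive residue at $\alpha+s_*$, and no other singularity with equal or larger real part. Since $S_z$ is nondecreasing, the Wiener–Ikehara theorem [19] gives $S_z(t)\sim Ce^{(\alpha+s_*)t}$. The case $z=1$ is trivial, so parts (i) and (ii) are proved.

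*Large Deviations:* The function $\Lambda$ is differentiable, and convex in $\ln z$. The Gärtner–Ellis theorem [21] gives (iii) at each $\rho=z\Lambda'(z)$. It remains to show that these slopes fill $(0,\infty)$.

Consider first $z\to0$. Jentzsch's theorem, applied on each half-plane, gives $S_0(t)\sim Ce^{-\vartheta t}$ and $\|T^0_t\|=e^{-\vartheta t+o(t)}$ with $\vartheta$ finite. Since $\mathbf 1_{N=0}\le z^N\le\mathbf 1_{N=0}+z$,

$$-\vartheta\le\Lambda(z)\le t^{-1}\ln\left(\|T_t^0\|+z\right).$$

Letting $z\to0$ and then $t\to\infty$ gives $\Lambda(0^+)=-\vartheta$. The decay rate of the ordinary first-return problem is therefore the endpoint of $\Lambda$. By convexity the slope tends to $0$.

Now suppose that $\Lambda'$ stayed bounded as $z\to2$. For the normalized eigenfunction $\psi$ we have $G^+_{s_*}\psi=\psi/\epsilon$, and differentiation gives

$$\epsilon^{-2}=-\big(\psi,\partial_sG^+_{s_*}\psi\big)\,\Lambda'(z).$$

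The operator $\partial_sG_s^+$ is Hilbert–Schmidt, since its kernel has only a logarithmic singularity. So a subsequence of the $\psi$ converges weakly to a nonzero limit $\psi_\infty\ge0$. At the limiting value of $s$, this function satisfies $\psi_\infty=G_s^+\psi_\infty$, and hence $\psi_\infty=2R_s\psi_\infty$.

The proof of (4.1) applies to $\psi_\infty$. On the other hand, $m_+(a)=1$ only at integers, so Appendix B gives $\psi_\infty=o(v)$. This is a contradiction, and the slope tends to infinity.

Finally, $I'(\rho)=\ln z$ at the maximizing $z$, and this tends to $\ln2$ as $\rho\to\infty$. The theorem is proved.

*Summary:* We have determined the long-time statistics of all returns in the two-step Kramers process, below, at and above critical damping. The flight time and the initial width change the amplitude of the survival probability but not its rate. The rate is fixed by the scalar equation $(*)$, in which the capture probability appears only as a growth exponent. The cost of each additional return in a very crowded trajectory tends to $\ln2$ at every friction. The solution is exact in the sense that $(*)$ defines $\kappa$ uniquely. We do not claim an elementary formula for $\kappa$ at general friction, and we have treated only a target at the centre of the trap.

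## APPENDIX

### A. Bounds on the kernel

The ratios $P'/P$ and $Q'/Q$ are positive. They behave like $1/t$ and $3/t$ at short times and tend to $\alpha$ at long times. Both are therefore bounded below by $c(1+1/t)$.

The rescaled kernel $t^2Z_t(\sqrt t\,v,\sqrt t\,w)$ is a Gaussian whose coefficients are power series in $\alpha^2t^2$ and $\beta^2t^2$. At $t=0$ it equals $Z_1^0$. So for $t<\delta$, $Z_t$ is at most $1+o(1)$ times $Z_t^0$ with its exponent multiplied by $1-o(1)$.

A positive kernel homogeneous of degree $-2$ has norm on $\mathcal H$ equal to its multiplier at $a=-1$. Since $m_+(-1)=1$, this gives the bound on $G_s^\delta$. The part $t>\delta$ has Hilbert–Schmidt norm tending to zero as $\mathrm{Re}\,s\to\infty$. Together with $|G_s^-(v,w)|\le G^+_{\mathrm{Re}\,s}(v,w)$, this gives the bound on $G_s^\pm$.

At long times, $e^{\alpha t}Z_t$ can be expanded to any exponential order in powers of $e^{-(\alpha\pm\beta)t}$, with additional powers of $t$ if $\beta=0$. Each coefficient is a polynomial times $e^{-\alpha(v^2+w^2)}$. Termwise integration over $t>\delta$ gives the meromorphic continuation, with poles of finite rank.

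### B. Expansions at small speed

We use the standard Mellin method for corner singularities [22]. Call a function *expandable* if it is smooth on $(0,\infty)$, decreases rapidly with all its derivatives, and has at $0$ a termwise differentiable expansion in terms $v^a\ln^nv$.

Let $G$ be $G_s^\pm$ with $\mathrm{Re}\,s>-\alpha$, or $G_s^\delta$ with any $s$. Let $m$ be the corresponding multiplier (3.1). The *parity* of $G$ is even for $G^+$ and $G^\delta$, and odd for $G^-$. Let $\chi$ be a smooth cutoff equal to $1$ near $0$, and let $0<|c|\le1$.

**Lemma.**

*(a) For noninteger $a$, the function $G(\chi v^a)$ is expandable. Its expansion is $\sum_{j\ge0}m_j(a)v^{a+2j}$ plus a power series with the parity of $G$. Here $m_0=m$, and $m_j$ is a polynomial in $s,\alpha^2,\beta^2$, homogeneous of degree $j$ when $s,\alpha,\beta$ have degree one.*

*(b) Let $h\in\mathcal H$ solve $h=cGh+u$. Suppose $u$ is a Schwartz function with the parity of $G$, or $u=cGf_0-f_0\in\mathcal H$ with $f_0$ a finite combination of noninteger powers $\chi v^a$. Then $h$ is expandable and has no integer exponent below $2$. Its noninteger exponents are those of $u$ and the roots $a>-1$ of $cm(a)=1$, shifted by $0,2,4,\dots$. A logarithm can first appear at a noninteger exponent only when such a root coincides with an exponent already generated.*

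*Proof.* Put $\hat h(b)=\int_0^\infty v^{-b-1}h\,dv$, so that a term $v^a$ corresponds to a simple pole at $b=a$. Rescaling both speeds by $\sqrt t$ gives

$$M(b,a):=\iint v^{-b-1}G(v,w)\,w^{a+1}\,dv\,dw=\int t^{(a-b)/2-1}e^{-st}\,\Phi(t;b,a)\,dt,\tag{A.1}$$

where $\Phi$ is the double Mellin transform of the rescaled Gaussian combination. The function $\Phi$ has simple poles at the integers $b\ge0$ of the given parity and at integers $a\le-2$. It decreases rapidly in both imaginary directions.

Taylor expansion at $t=0$ continues $M$ meromorphically. The additional poles are $m_j(a)/(a+2j-b)$, and the $m_j$ have the stated polynomial form.

For $\mathrm{Re}\,b<-\frac32$, the transform of $Gh$ is

$$J(b)=\frac1{2\pi i}\int_{\mathrm{Re}\,a=-3/2}M(b,a)\,\hat h(a)\,da .$$

As $b$ moves to the right, the poles $a=b-2j$ cross the contour. This gives

$$\widehat{Gh}(b)=\sum_{\mathrm{Re}(b-2j)>-3/2}m_j(b-2j)\,\hat h(b-2j)+J(b),\tag{A.2}$$

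where $J$ still denotes the straight integral. Within each strip, $J$ and $m_j(b-2j)$ have only simple poles, at the integers $b\ge0$ of the given parity. The boundaries of the strips are covered by moving the contour slightly.

Taking $h=\chi v^a$ proves (a) for $a>-1$. Analytic continuation in $a$, which defines the finite part, proves it in general.

For (b), equation (A.2) gives

$$[1-cm(b)]\,\hat h(b)=\hat u(b)+c\sum_{j\ge1}m_j(b-2j)\,\hat h(b-2j)+cJ(b).\tag{A.3}$$

This continues $\hat h$ strip by strip, with rapid decrease in the imaginary direction. Moving the Mellin inversion contour gives the expansion, and the poles of (A.3) give the stated exponents and logarithms.

There is no pole with $\mathrm{Re}\,b\le-1$, because $h\in\mathcal H$. A simple pole of the right side at $b=0$ (even case) or $b=1$ (odd case) is cancelled by the pole of $m$ at the same point. At the other one of these two points the right side is regular, and $cm\neq1$ because $|m|=\frac12$. ∎

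We use the lemma in two ways.

First, suppose an expandable solution of $f=cGf$ has lowest exponent $a\le-1$ and no integer exponent below $-1$. Then $G$ multiplies its leading term by $m(a)$. This follows from (a) and its derivatives in $a$, or from dominated convergence when $a=-1$. Hence $cm(a)=1$, as used in (3.8).

Second, we construct $f_s$. Start from $\chi v^{-1-\nu}$ and add terms $\chi f_av^a$ with $a=1-\nu,3-\nu,\dots$, determined by

$$[1-\epsilon m_+(a)]\,f_a=\epsilon\sum_{j\ge1}m_j(a-2j)\,f_{a-2j}.\tag{A.4}$$

Stop once all exponents $a\le-1$ are included, and call the sum $f_0$. By (3.2), the bracket does not vanish below $a=5-\nu$ along this sequence. Then $u=\epsilon Gf_0-f_0$ lies in $\mathcal H$, and

$$f_s=f_0+(1-\epsilon G)^{-1}u .$$

The lemma gives (3.4), with $c_1$ and $c_2$ determined by (A.4). The same construction gives $g_s$ and $f^\delta$. Each solution is analytic in $s$. It is also unique, since the difference of two solutions with the same leading term lies in $\mathcal H$.

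### C. The free model and large $s$

For $\alpha=\beta=0$ the kernel is $Z^0_t$, and the lemma holds for $\mathrm{Re}\,s>0$. The singular solution is the Bessel function that underlies McKean's analysis [11]:

$$f_s^0(v)=\frac{2^\nu}{\Gamma(\nu)}\,v^{\nu-1}\int_0^\infty t^{-1-\nu}e^{-st-2v^2/t}\,dt .\tag{A.5}$$

To verify this for $0<\nu<1$, write the action of $G_s^+$ as a convolution over an intermediate time $u<t$. The substitution $r=t(t-u)/u$, $w=uw'/t$ factors out $t^{-1-\nu}e^{-2v^2/t}$. What remains is the homogeneous kernel acting on $w'^{\,\nu-1}$, which gives $m_+(\nu-1)v^{\nu-1}=v^{\nu-1}/\epsilon$. Analytic continuation in $\nu$ covers $1<\nu<\frac32$.

Expanding (A.5) at small $v$ gives

$$c_1=-\frac{2s}{\nu-1},\qquad c_2=\frac{2s^2}{(\nu-1)(\nu-2)},\qquad k=\frac{2^\nu\,\Gamma(-\nu)}{\Gamma(\nu)}\,s^\nu.\tag{A.6}$$

For general $\alpha$ and $\beta$, (A.4) makes $c_j$ a homogeneous polynomial of degree $j$ in $s,\alpha,\beta$, even in $\alpha$ and in $\beta$. So $c_1$ is unchanged, and $c_2$ changes only by a term independent of $s$. This proves (3.5).

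For the large-$s$ expansion, use the scaling relation

$$k(s;\alpha,\beta)=|s|^\nu\,k\big(s/|s|;\;\zeta\alpha,\zeta\beta\big),\qquad \zeta=1/|s| .$$

The bounds of Appendix A hold for the real parts of $P'/P$ and $Q'/Q$ in a narrow sector about the positive $t$ axis. Rotate the time contour in (2.2) slightly within this sector, so that $e^{-st/|s|}$ decays exponentially, uniformly for $|\arg s|\le\pi/2$. The norm bound remains below $1/|\epsilon|$ if the angle and $\zeta$ are small.

Each derivative in $\zeta$ introduces only polynomial factors in $t$ and in the rescaled speeds. The kernel, the inverse $(1-\epsilon G^+)^{-1}$ and the quantities in (A.3) are therefore smooth in $\zeta$ down to $\zeta=0$, uniformly in $\arg s$. So is $k$, which is read off from (A.3) at $b=\nu-1<\frac12$.

The $n$th Taylor coefficient in $\zeta$ is analytic in $s$ and homogeneous of degree $\nu-n$, so it is a multiple of $s^{\nu-n}$. This gives the uniform expansion in the theorem, with leading term (A.6).

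### D. Uniqueness

Let $\kappa_1,\kappa_2$ be two solutions in the class of the theorem. Put $d=\kappa_1-\kappa_2$ and $q_a=s/(\Delta_a\kappa_1\,\Delta_a\kappa_2)$. Subtracting the two equations gives

$$\Delta_\alpha(q_\alpha\Delta_\alpha d)=\Delta_\beta(q_\beta\Delta_\beta d).\tag{A.7}$$

Since $\Delta_a=\partial_s+a^2\partial_s^3/6+\cdots$, we have

$$q_0\sim\nu^{-2}s^{3-2\nu},\qquad q_a=q_0\left[1-\frac{a^2(\nu-1)(\nu-2)}{3s^2}+O(s^{-3})\right].$$

If the expansion of $d$ began with $s^{\nu-n}$, $n\ge1$, the two sides of (A.7) would differ at leading order by

$$\frac{\omega^2\,n^2(n^2-\nu^2)}{3\nu^2}\,s^{-\nu-n-1}\neq0 .$$

So $d$ decreases faster than any power in a half-plane. It is therefore the Laplace transform $\mathcal L[y]$ of a smooth function $y(t)$ that vanishes to infinite order at $t=0$.

Let $\bar F_a(s)=\frac12[F(s+a)+F(s-a)]$. The product rule reads $\Delta_a(qF)=\bar q_a\,\Delta_aF+(\Delta_aq)\,\bar F_a$. In the time domain, $\Delta_a$ is multiplication by $-h_a$ and the average is multiplication by $h_a'$. Dividing (A.7) by the $\alpha$-average of $q_\alpha$ gives

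$$\mathcal L[PQ\,y]=r_1\,\mathcal L[(h_\alpha h_\alpha'-h_\beta h_\beta')\,y]+r_2\,\mathcal L[h_\beta^2\,y]+r_3\,\mathcal L[h_\beta h_\beta'\,y].\tag{A.8}$$

Each $r_j(s)$ is $O(s^{-j})$ and has a uniform expansion in integer powers of $1/s$. Hence it is the Laplace transform of a function that is $O(t^{j-1})$ on bounded intervals.

On any interval $[0,t_0]$ we have $PQ\ge ct^4$ and $h_\alpha h_\alpha'-h_\beta h_\beta'=O(t^3)$. Inverting (A.8) gives

$$|y(t)|\le\frac Ct\int_0^t|y(u)|\,du .$$

The finite number $\sup_{t\le t_0}|y(t)|/t^n$ is thus at most $C/(n+1)$ times itself. For large $n$ it must vanish. Hence $y=0$ and $\kappa_1=\kappa_2$.
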